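# Stability in one cardinal without continuity of nonsplitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf K$ be an abstract elementary class (AEC) which, in some $\lambda\geq\operatorname{LS}(\mathbf K)$, is stable and has amalgamation, joint embedding and no maximal models. The known local structure theory of such classes assumes continuity of $\lambda$-nonsplitting. We determine in ZFC what remains of three of its main conclusions without this assumption.

1. Uniqueness of long limit models fails. For every uncountable $\lambda$ there is a tame AEC with a monster model, stable in all cardinals $\geq\lambda$, whose $\lambda$-limit models of different cofinalities are never isomorphic.
2. Local character obeys exactly one constraint. If $\lambda^{\aleph_0}>\lambda$, then nonsplitting has local character for chains of length $\omega$. Every set of regular cardinals $\leq\lambda$ compatible with this is the set of local character cardinals of such a class.
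3. Stability does not give a model of size $\lambda^{++}$, for any uncountable $\lambda$. Stability together with categoricity in $\lambda$ gives one if and only if $\lambda^{\aleph_0}>\lambda$. Adding categoricity in $\lambda^+$ does not change this criterion.

**Table of contents**

1. Introduction
2. Preliminaries
3. Local character from stability
4. A homogeneous long line
5. Stable classes of lines
6. Stable classes categorical in two cardinals
7. The main theorems and applications

## 1. Introduction

Boney and VanDieren [BV] proved that long limit models are unique in a stable AEC, assuming continuity and symmetry of nonsplitting. Vasey [Vas18] used continuity to develop the stability theory of tame AECs. Leung [Leu24] deduced symmetry from continuity, tameness and further stability. Forms of continuity are also assumed in the work on limit models in [BM25, Bea25], and in the existence theorem of Mazari-Armida, Vasey and Yang [MVY].

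Continuity holds in elementary classes and in superstable AECs. An early version of [Vas18] derived it from stability, but that argument was withdrawn (see the footnote in [Vas18, Section 3]). This left open whether the conclusions above are really consequences of stability. We settle the question for limit models, local character and the existence of larger models. In each case we put the known result next to ours.

**Theorem 1.1.** *Consider AECs with a monster model that are $\lambda$-tame and stable in all cardinals $\geq\lambda$, and in which every regular $\delta\in[\chi,\lambda]$ is a local character cardinal of $\lambda$-nonsplitting.*

1. [Leu24, Corollary 6.2] *Under continuity of $\lambda$-nonsplitting, the $(\lambda,\delta)$-limit models with $\delta\geq\chi$ regular are all isomorphic.*
2. (Main Theorem 7.1) *Without continuity they can be pairwise non-isomorphic. This happens with $\chi=\aleph_2$ for every $\lambda\geq\aleph_2$.*

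Under continuity, the local character cardinals form a final segment of the regular cardinals $\leq\lambda$. Leung [Leu24, Remark 3.11] raised the possibility that in general they might include $\aleph_0$ and $\aleph_2$ but not $\aleph_1$. This does happen, and we can describe all possibilities. We call $\mathbf K$ a *$\lambda$-stable class* if it satisfies the hypotheses in the first sentence of the abstract.

**Theorem 1.2.**

1. [Vas18, Theorem 4.11] *Let $\mathbf K$ be $\operatorname{LS}(\mathbf K)$-tame with a monster model, and let $\lambda$ be large enough and of cofinality $\aleph_0$. If $\mathbf K$ is stable in $\lambda$ and in unboundedly many cardinals below $\lambda$, then $\aleph_0$ is a local character cardinal of $\lambda$-nonsplitting.*
2. (Theorem 3.3) *The same conclusion holds for every $\lambda$-stable class whenever $\lambda^{\aleph_0}>\lambda$.*
3. (Main Theorem 7.2) *There is no other restriction on the local character cardinals, even for tame classes with a monster model.*

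For $\lambda=\aleph_0$, Shelah and Vasey [SV18] obtained superstable behaviour from stability and a locality assumption.

Grossberg asked whether categoricity in $\lambda$ and $\lambda^+$ implies the existence of a model in $\lambda^{++}$; see [Sh01] and the introductions of [MY, MVY]. Recent work has isolated stability in $\lambda$ as the property that should produce this model.

**Theorem 1.3.**

1. [MVY, Theorem 3.6] *A $\lambda$-stable class with continuity of $\lambda$-nonsplitting has a model in $\lambda^{++}$.*
2. (Main Theorem 7.1) *For every uncountable $\lambda$, some $\lambda$-stable class is categorical in $\lambda^+$ and has no model in $\lambda^{++}$.*
3. (Main Theorem 7.3) *Restricted to $\lambda$-stable classes, Grossberg's question has a positive answer if and only if $\lambda^{\aleph_0}>\lambda$.*

The positive half of (3) should be compared with the route through $PC_\lambda$ classes in [Sh87, Leu23], which requires well-order to be undefinable at $\lambda$.

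Both sides of these results come from the lexicographic order on $\lambda^\omega$. It has $\lambda^{\aleph_0}$ cuts of countable left cofinality, but only $\lambda$ cuts of uncountable left cofinality. Stability lets us place a chain of models of this shape inside one model of size $\lambda$, and counting the cuts of the first kind gives Theorem 1.2(2). In the other direction, we turn the order itself into a stable AEC by filling the cuts of selected cofinalities. A model that ends at a filled cut has a next element, and the type of that element splits over every smaller model.

Some ingredients are borrowed. Bounding the size of models by end extensions is the idea of the standard, unstable, AEC of well-orders of type $\leq\lambda^+$. The absorption of all ordinals below $\lambda^+$ in Section 4 is a form of the Milner–Rado phenomenon [MR65]. The covers in Section 6 are a variant of the Hart–Shelah construction [HS90, BK09]; regular filters were used in that construction by Shelah and Villaveces [SVi]. All our examples have Löwenheim–Skolem number exactly $\lambda$.

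Section 2 fixes terminology. Section 3 contains the positive results. Section 4 studies the linear order, and Section 5 builds AECs from it. Section 6 modifies one of them to make it categorical in $\lambda$. Section 7 collects the main theorems and some consequences.

## 2. Preliminaries

We refer to [Bal09] for AECs and Galois types. We write $AP$, $JEP$ and $NMM$ for amalgamation, joint embedding and no maximal models. A class with all three *has a monster model*.

**Definition 2.1.** Let $\lambda$ be an infinite cardinal. An AEC $\mathbf K$ is a *$\lambda$-stable class* if:

1. $\operatorname{LS}(\mathbf K)\leq\lambda$ and $K_\lambda\neq\emptyset$;
2. $\mathbf K_\lambda$ has $AP$, $JEP$ and $NMM$;
3. $|\operatorname{gS}(M)|\leq\lambda$ for all $M\in K_\lambda$.

**Definition 2.2.** Let $\mathbf K$ be a $\lambda$-stable class. All models here are in $K_\lambda$.

1. $M<_uN$ means that $M<N$ and every extension of $M$ in $K_\lambda$ embeds into $N$ over $M$.
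2. A chain $\langle M_i:i\leq\delta\rangle$ is *u-increasing* if it is increasing and continuous, and $M_i<_uM_{i+1}$ for all $i<\delta$. For $\delta$ a limit ordinal, $M_\delta$ is then a *$(\lambda,\delta)$-limit model*.
3. A type $p\in\operatorname{gS}(N)$ *splits over* $M\leq N$ if there are $N_1,N_2$ with $M\leq N_1,N_2\leq N$ and $f:N_1\cong_MN_2$ such that $f(p\restriction N_1)\neq p\restriction N_2$.
4. A regular $\delta\leq\lambda$ is a *local character cardinal* if for every u-increasing $\langle M_i:i\leq\delta\rangle$, every $p\in\operatorname{gS}(M_\delta)$ does not split over some $M_i$ with $i<\delta$. The set of these cardinals is $\operatorname{LC}_\lambda(\mathbf K)$.
5. $\mathbf K$ is *$\lambda$-superstable* if every regular $\delta\leq\lambda$ is a local character cardinal.
6. Nonsplitting is *continuous at $\delta$* if the following holds for every u-increasing $\langle M_i:i\leq\delta\rangle$ and $p\in\operatorname{gS}(M_\delta)$: if no $p\restriction M_i$ with $i<\delta$ splits over $M_0$, then neither does $p$.

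A class is *$\theta$-tame* if distinct types over a model have distinct restrictions to some subset of size $\leq\theta$. For $\theta\geq\operatorname{LS}(\mathbf K)$ this is the usual notion.

The following is standard; see [Sh09, II.1] and [GV06, Section 2].

**Fact 2.3.** *Let $\mathbf K$ be a $\lambda$-stable class.*

1. *Every $M\in K_\lambda$ has a universal extension. If $M_0\leq M_1<_uM_2\leq M_3$ are in $K_\lambda$, then $M_0<_uM_3$.*
2. *If $\langle N_n:n\leq\omega\rangle$ and $\langle M_n:n\leq\omega\rangle$ are u-increasing, the back-and-forth argument gives $f:N_\omega\cong M_\omega$ with $M_n\leq f[N_{n+1}]$ for all $n$.*
3. *Up to isomorphism there is a unique union $\mathfrak C$ of a u-increasing chain of length $\lambda^+$. Every model of size $\lambda$ or $\lambda^+$ embeds into $\mathfrak C$. Every isomorphism between submodels of $\mathfrak C$ of size $\lambda$ extends to an automorphism. The types over such a submodel $M$ are the orbits of $\operatorname{Aut}_M(\mathfrak C)$.*

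## 3. Local character from stability

In this section $\mathbf K$ is a $\lambda$-stable class, and models are submodels of $\mathfrak C$ of size $\lambda$ unless stated otherwise. We say that an element $a$ *splits the pair* $(M,N)$ if $\operatorname{gtp}(a/N)$ splits over $M$. This is preserved when $M$ is made smaller or $N$ larger.

The first lemma is due to Shelah [Sh99, Claim 3.3]. We prove the form that we need.

**Lemma 3.1.** *Let $\theta\leq\lambda$ and $2^\theta>\lambda$. Let $M_i\leq N_i$ for $i<\theta$, with $N_i\leq M_j$ whenever $i<j$. Then no element splits all the pairs $(M_i,N_i)$.*

*Proof.* We may assume $\theta$ is least with $2^\theta>\lambda$. Suppose that $a$ splits every pair, as witnessed by $f_i:N_i^1\cong_{M_i}N_i^2$. Extend $f_i$ to $F_i\in\operatorname{Aut}(\mathfrak C)$. Put $B_0=M_0$ and $B_i=\bigcup_{j<i}N_j$ for $0<i\leq\theta$. Then $B_i\leq M_i$ for $i<\theta$.

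For $\eta\in2^i$ with $i\leq\theta$ we define embeddings $h_\eta:B_i\to\mathfrak C$, increasing and continuous along branches. Start with the inclusion of $B_0$. Given $h_\eta$ with $\eta\in 2^i$, extend it to an automorphism $g_\eta$ and put
$$h_{\eta^\frown0}=g_\eta\restriction N_i,\qquad h_{\eta^\frown1}=(g_\eta\circ F_i)\restriction N_i.$$
Both extend $h_\eta$, since $F_i$ fixes $B_i$. As $2^{<\theta}\leq\lambda$, some $M^*\in K_\lambda$ contains the range of $h_\eta$ for every $\eta\in2^{<\theta}$.

For $\eta\in2^\theta$, let $a_\eta$ be the image of $a$ under an automorphism extending $h_\eta$. Suppose $\eta$ extends $\rho^\frown0$ and $\nu$ extends $\rho^\frown1$, where $\rho\in2^i$. Over $g_\rho[N_i^2]\leq M^*$, the element $a_\eta$ realizes $g_\rho(\operatorname{gtp}(a/N_i^2))$, while $a_\nu$ realizes $g_\rho(f_i(\operatorname{gtp}(a/N_i^1)))$. These types differ. So there are $2^\theta>\lambda$ types over $M^*$, a contradiction. ∎

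For finite sequences of ordinals, write $\rho\lhd\nu$ if they differ at some place where both are defined, and $\rho$ is smaller at the first such place.

**Lemma 3.2.** *Suppose $\lambda^{\aleph_0}>\lambda$, and let $\theta$ be the least infinite cardinal with $\theta^{\aleph_0}>\lambda$. If $B\subseteq\theta^\omega$ and $|B|>\lambda$, then there is a $\lhd$-increasing sequence of length $\theta$ consisting of finite initial segments of members of $B$.*

*Proof.* We have $\theta\leq\lambda$. Also $\operatorname{cf}\theta=\aleph_0$, since otherwise $\theta^{\aleph_0}=\sum_{\alpha<\theta}|\alpha|^{\aleph_0}\leq\lambda$. Fix cardinals $\theta_n<\theta$ with supremum $\theta$.

Call $\rho\in\theta^{<\omega}$ *large* if more than $\lambda$ members of $B$ extend it. The empty sequence is large. At most $\lambda$ members of $B$ have an initial segment that is not large.

Let $\rho$ be large and let $\kappa<\theta$ be a cardinal. Then some level $\theta^n$ contains more than $\kappa$ large extensions of $\rho$. Otherwise the large extensions of $\rho$ would have at most $\kappa$ branches if $\kappa$ is finite, and at most $\kappa^{\aleph_0}\leq\lambda$ branches if $\kappa$ is infinite. Each level is well-ordered by $\lhd$. Hence $\rho$ has a $\lhd$-increasing sequence of large extensions of length $\kappa$.

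Starting with $\tau_0$ empty, choose large $\sigma_n\lhd\tau_{n+1}$ that both extend $\tau_n$. Then $\sigma_0\lhd\sigma_1\lhd\cdots$. Above each $\sigma_n$ choose a $\lhd$-increasing sequence of large nodes of length $\theta_n$, and concatenate these sequences. ∎

**Theorem 3.3.** *If $\lambda^{\aleph_0}>\lambda$, then $\aleph_0\in\operatorname{LC}_\lambda(\mathbf K)$.*

*Proof.* Let $\theta$ be as in Lemma 3.2. We define pairs $M_\rho<_uN_\rho$ for $\rho\in\theta^{<\omega}$, starting with any pair $M_{\langle\rangle}<_uN_{\langle\rangle}$.

Given $M_\rho<_uN_\rho$, take a u-increasing chain $\langle M'_j:j\leq\theta\rangle$ with $M'_0=M_\rho$. Its top has size $\lambda$, so by universality we may assume $M'_\theta\leq N_\rho$. For $i<\theta$ put
$$M_{\rho^\frown i}=M'_{i+1},\qquad N_{\rho^\frown i}=M'_{i+2}.$$
Then $M_\rho<_uM_{\rho^\frown i}<_uN_{\rho^\frown i}\leq N_\rho$. Moreover, $\rho\lhd\nu$ implies $N_\rho\leq M_\nu$.

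For $\eta\in\theta^\omega$ let $M_\eta=\bigcup_nM_{\eta\restriction n}$. This is a $(\lambda,\omega)$-limit model, and $M_\eta\leq N_{\eta\restriction n}$ for all $n$.

Suppose the theorem fails. By Fact 2.3(2), each $M_\eta$ carries a type that splits over every $M_{\eta\restriction n}$. Let $a_\eta$ realize it. Then $a_\eta$ splits $(M_{\eta\restriction n},N_{\eta\restriction n})$ for every $n$.

There are $\theta^{\aleph_0}>\lambda$ branches, but at most $\lambda$ types over $N_{\langle\rangle}$. So there are $a$ and $B\subseteq\theta^\omega$ with $|B|>\lambda$ such that $\operatorname{gtp}(a_\eta/N_{\langle\rangle})=\operatorname{gtp}(a/N_{\langle\rangle})$ for all $\eta\in B$. Thus $a$ splits $(M_\rho,N_\rho)$ whenever $\rho$ is a finite initial segment of a member of $B$. Lemma 3.2 gives a $\lhd$-increasing sequence of such $\rho$ of length $\theta$. Since $2^\theta\geq\theta^{\aleph_0}>\lambda$, this contradicts Lemma 3.1. ∎

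**Corollary 3.4.** *Suppose $\lambda^{\aleph_0}>\lambda$. If nonsplitting is continuous at every uncountable regular $\delta\leq\lambda$, then $\mathbf K$ is $\lambda$-superstable.*

*Proof.* Let $\delta$ be uncountable and regular, and let $\langle M_i:i\leq\delta\rangle$ be u-increasing. Suppose $p\in\operatorname{gS}(M_\delta)$ splits over every $M_i$ with $i<\delta$. By continuity we can choose $i_0<i_1<\cdots$ below $\delta$ such that $p\restriction M_{i_{n+1}}$ splits over $M_{i_n}$. The restriction of $p$ to $\bigcup_nM_{i_n}$ contradicts Theorem 3.3. ∎

The next proposition does not use cardinal arithmetic.

**Proposition 3.5.** *Let $\delta\in\operatorname{LC}_\lambda(\mathbf K)$, and suppose every limit model in $K_\lambda$ is a $(\lambda,\delta)$-limit. Then $\mathbf K$ has a model in $\lambda^{++}$.*

*Proof.* Let $M$ be a limit model and $a\notin M$. We claim that there is a limit model $M'$ with $M<_uM'$ and $a\notin M'$.

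Write $M=M_\delta$ for a u-increasing chain. Choose $i<\delta$ such that $p=\operatorname{gtp}(a/M)$ does not split over $M_i$. Take $f:M\cong_{M_i}M^-$ with $M^-\leq M_{i+1}$, so that $M^-<_uM$. By nonsplitting, $f(p)=p\restriction M^-$. Hence $f$ extends to an automorphism $F$ of $\mathfrak C$ with $F(a)=a$. Then $M'=F^{-1}[M]$ is as claimed.

Iterating the claim and taking unions at limits gives a u-increasing chain of length $\lambda^+$ that omits $a$. Its union is a proper submodel of $\mathfrak C$ isomorphic to $\mathfrak C$. Every model of size $\lambda^+$ embeds into this submodel, and so has a proper extension of size $\lambda^+$. The union of a strictly increasing chain of length $\lambda^{++}$ in $K_{\lambda^+}$ is the required model. ∎

## 4. A homogeneous long line

Fix an infinite cardinal $\lambda$. Order the sets
$$X=\lambda^\omega,\qquad \mathbb L=\{x\in(\lambda^+)^\omega:x(n)<\lambda\text{ for all }n\geq1\}$$
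lexicographically. Write $X\cdot\alpha$ for the ordered sum of $\alpha$ copies of $X$. Then
$$X\cong X\cdot\lambda,\qquad \mathbb L\cong X\cdot\lambda^+.$$

The order $\mathbb L$ is dense, and its least element is the zero sequence $0$. Every nonempty subset has an infimum, found by minimizing the coordinates one after another. Hence every bounded subset has a supremum. We use $\infty$ as a formal upper endpoint. Every subset of size $\leq\lambda$ is bounded.

For $0<y<\infty$, let $\operatorname{cf}(y)$ be the cofinality of the interval $[0,y)$. Put $\operatorname{cf}(0)=0$.

**Lemma 4.1.** *Let $0<\alpha<\lambda^+$. If $\alpha$ is a successor, then $X\cdot\alpha\cong X$. If $\alpha$ is a limit, then $X\cdot\alpha\cong X\cdot\operatorname{cf}\alpha$.*

*Proof.* For $\beta<\lambda$ we have
$$X\cdot\beta+X\cong X\cdot(\beta+\lambda)=X\cdot\lambda\cong X.$$
In particular $X+X\cong X$, so also $X\cdot\lambda+X\cong X$.

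Now use induction on $\alpha$. If $\alpha=\beta+1$, then $X\cdot\beta\cong X\cdot\gamma$ for some $\gamma\leq\lambda$, and the preceding identities apply. If $\alpha$ is a limit, partition it into $\operatorname{cf}\alpha$ consecutive intervals, each with a last element. By induction each interval contributes a copy of $X$. ∎

**Proposition 4.2.** *Let $x<y$ in $\mathbb L$.*

1. *$[x,\infty)\cong\mathbb L$.*
2. *$\operatorname{cf}(y)\leq\lambda$ and $[x,y)\cong X\cdot\operatorname{cf}(y)$.*
3. *For every regular $\delta\leq\lambda$, the interval $(x,y)$ contains at least $\lambda$ points of cofinality $\delta$.*
4. *The interval $[0,y)$ has $\lambda^{\aleph_0}$ points. At most $\lambda$ of them have uncountable cofinality.*

*Proof.* (1) For $u\in X$, let $B_n$ be the set of $v\in X$ with $v\restriction n=u\restriction n$ and $v(n)>u(n)$. Each $B_n$ is isomorphic to $X\cdot\lambda$, and the final segment of $X$ starting at $u$ is
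$$\{u\}+\cdots+B_2+B_1+B_0.$$
Its order type is therefore independent of $u$. Taking $u=0$ shows that it is isomorphic to $X$. Hence $[x,\infty)\cong X+X\cdot\lambda^+\cong\mathbb L$.

(2) By (1) we may assume $x=0$. Sorting the points below $y$ by the first place at which they differ from $y$ gives
$$[0,y)\cong\sum_{n<\omega}X\cdot y(n)=X\cdot\alpha,\qquad\text{where }\alpha=\sum_{n<\omega}y(n)<\lambda^+.$$
By Lemma 4.1, which also gives $X\cong X\cdot\operatorname{cf}\lambda$, this is isomorphic to $X\cdot\delta$ for some regular $\delta\leq\lambda$. Comparing cofinalities gives $\delta=\operatorname{cf}(y)$.

(3) By (2), $[x,y)$ contains $\lambda$ disjoint convex copies of $X$. Each is isomorphic to $X\cdot\delta+X$, in which the first point of the last summand has cofinality $\delta$.

(4) The first assertion follows from (2). A sequence that is not eventually zero is the strict supremum of its truncations, so it has cofinality $\aleph_0$. Only $\lambda$ eventually zero sequences lie below $y$. ∎

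**Corollary 4.3.** *Let $a_1<\dots<a_n$ and $b_1<\dots<b_n$ in $\mathbb L$, with $\operatorname{cf}(a_k)=\operatorname{cf}(b_k)$ for all $k$. Then some automorphism of $\mathbb L$ sends each $a_k$ to $b_k$. If $y<a_1,b_1$, it can be chosen to fix $[0,y]$ pointwise.*

*Proof.* Glue the isomorphisms between corresponding half-open intervals given by Proposition 4.2(1),(2). ∎

## 5. Stable classes of lines

**Assumption 5.1.** In this section, $G$ is a nonempty set of infinite regular cardinals $\leq\lambda$. If $\aleph_0\in G$, we assume $\lambda^{\aleph_0}=\lambda$.

Put
$$L=\{x\in\mathbb L:\operatorname{cf}(x)\in G\},\qquad L_y=L\cap[0,y)\quad(0<y\leq\infty).$$
By Proposition 4.2, $L$ is dense in $\mathbb L$ and has size $\lambda^+$. For $y<\infty$, the order $L_y$ has size $\lambda$ and cofinality $\operatorname{cf}(y)$. This is the only use of the arithmetic assumption. Automorphisms of $\mathbb L$ preserve cofinalities, so they restrict to automorphisms of $L$.

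**Definition 5.2.** $\mathbf K^G$ is the class of linear orders isomorphic to some $L_y$ with $0<y\leq\infty$. We put $M\leq N$ if $M$ is an initial segment of $N$.

The next lemma is the key point: a model determines, through its cofinality, everything that can come after it.

**Lemma 5.3.** *Let $N\in K^G$, and let $M$ be a nonempty initial segment of $N$ without a last element. Then $M\in K^G$, and every isomorphism $f:M\cong L_y$ extends to an isomorphism of $N$ onto some $L_z$.*

*Proof.* We may assume $N=L_{z'}$. Then $M=L_{y'}$, where $y'$ is the supremum of $M$. If $y'=\infty$ there is nothing to extend.

Otherwise $\|M\|=\lambda$, so $y<\infty$. Both $\operatorname{cf}(y)$ and $\operatorname{cf}(y')$ equal the cofinality of $M$. Take an isomorphism $t:[y',\infty)\cong[y,\infty)$. It preserves the cofinality of each point above $y'$, and also that of $y'$. So it maps $L\cap[y',\infty)$ onto $L\cap[y,\infty)$. The restriction of $f\cup t$ to $N$ is as required. ∎

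**Theorem 5.4.** *$\mathbf K^G$ is a $\lambda$-stable class with $\operatorname{LS}(\mathbf K^G)=\lambda$. It is categorical in $\lambda^+$ and has no model in $\lambda^{++}$.*

*Proof.* Let $\langle M_i:i<\alpha\rangle$ be an increasing chain. We build an increasing sequence of isomorphisms $f_i:M_i\cong L_{y_i}$. At stage $i>0$, apply Lemma 5.3 to the initial segment $\bigcup_{j<i}M_j$ of $M_i$ and the map $\bigcup_{j<i}f_j$. The union of the chain is then isomorphic to $L_{\sup y_i}$, so it is in $K^G$.

Coherence and the remaining chain axioms are immediate for initial segments. The Löwenheim–Skolem number is $\lambda$, because subsets of $L$ of size $\lambda$ are bounded and all models have size at least $\lambda$.

By Lemma 5.3, every extension of $L_y$ embeds into $L$ over $L_y$ as an initial segment. This gives $AP$. Joint embedding and $NMM$ in $\lambda$ are clear. The only model of size greater than $\lambda$ is $L$, up to isomorphism.

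Finally let $y<\infty$. By Corollary 4.3, two points of $L$ above $y$ with the same cofinality have the same type over $L_y$. The only other points of $L$ are those of $L_y$, and $y$ itself if $y\in L$. So there are $\lambda$ types over $L_y$. ∎

To obtain a monster model we allow many lines.

**Definition 5.5.** $\mathbf K^G_\oplus$ is the class of nonempty partial orders that are disjoint unions of members of $K^G$, with elements of different components incomparable. We put $M\leq N$ if $M$ is a downward closed suborder of $N$.

Applying Theorem 5.4 to each component shows that this is an AEC with Löwenheim–Skolem number $\lambda$.

In the rest of this section, $\mathfrak C$ denotes a disjoint union of sufficiently many copies of $L$, which we call *lines*. Every small model embeds into $\mathfrak C$. By Lemma 5.3, every isomorphism between small submodels extends to an automorphism: extend it on each line that meets its domain, and match the remaining lines arbitrarily. So $\mathbf K^G_\oplus$ has a monster model, namely $\mathfrak C$.

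For $a\in\mathfrak C$, let $\ell_a$ be its line, and let $\operatorname{cf}(a)$ be the cofinality of the set of its predecessors. Say that $a\notin M$ is *adjacent to* $M$ if $a$ is the least element of $\ell_a\setminus M$. In that case $\ell_a$ meets $M$.

Corollary 4.3 gives the following description of types.

$(*)$ Distinct $a,b\notin M$ have the same type over $M$ if and only if $\operatorname{cf}(a)=\operatorname{cf}(b)$ and one of the following holds:

- neither $\ell_a$ nor $\ell_b$ meets $M$;
- $\ell_a=\ell_b$, and neither $a$ nor $b$ is adjacent to $M$.

**Lemma 5.6.** *Let $M\leq N$. Then $\operatorname{gtp}(a/N)$ does not split over $M$ in any of the following cases:*

1. *$a\in M$;*
2. *$\ell_a$ does not meet $N$;*
3. *$\ell_a$ meets $M$, $a\notin N$, and $a$ is not adjacent to $N$.*

*Proof.* Let $f:N_1\cong_MN_2$ with $M\leq N_1,N_2\leq N$, and extend $f$ to an automorphism $F$. We show that $a$ and $F(a)$ have the same type over $N_2$. They have the same cofinality.

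In case (1), $F(a)=a$. In case (2), neither of their lines meets $N_2$. In case (3), $F$ preserves $\ell_a$. Also $a$ is adjacent to neither $N_1$ nor $N_2$, so $F(a)$ is outside $N_2$ and not adjacent to it. Now apply $(*)$. ∎

**Theorem 5.7.** *Let $\mathbf K=\mathbf K^G_\oplus$.*

1. *$\mathbf K$ is $(\sup G)$-tame and stable in every $\mu\geq\lambda$.*
2. *For distinct regular $\delta,\delta'\leq\lambda$, a $(\lambda,\delta)$-limit model is not isomorphic to a $(\lambda,\delta')$-limit model.*
3. *A regular $\delta\leq\lambda$ belongs to $\operatorname{LC}_\lambda(\mathbf K)$ if and only if $\delta\notin G$. Continuity of $\lambda$-nonsplitting fails at every $\delta\in G$.*
4. *$\mathbf K$ is $\mu$-superstable for every $\mu>\lambda$.*

*Proof.* (1) By $(*)$, each line meeting $M$ contributes at most $|G|+1$ nonalgebraic types over $M$. All other lines together contribute $|G|$ types. This gives stability.

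For tameness, let $a$ and $b$ have different types over $M$. If one of them is in $M$, that element distinguishes the types. If their cofinalities differ, so do their types over the empty set. If they lie on different lines, one of which meets $M$, then a point of $M$ on that line distinguishes them.

In the remaining case they lie on the same line and one of them, say $a$, is adjacent to $M$. Take $A$ cofinal in $\ell_a\cap M$ of size $\operatorname{cf}(a)\in G$. Every automorphism fixing $A$ pointwise fixes its supremum $a$. So the types differ over $A$.

(2) If $M<_uN$ in $K_\lambda$, then every component of $M$ is properly extended in $N$. Hence every component of a $(\lambda,\delta)$-limit model has cofinality $\delta$.

(3) Let $\langle M_i:i\leq\delta\rangle$ be u-increasing. Suppose $\delta\notin G$. By the proof of (2), an element adjacent to $M_\delta$ would have cofinality $\delta$, so there is none. By Lemma 5.6, every type over $M_\delta$ then does not split over some $M_i$ with $i<\delta$.

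Suppose $\delta\in G$, and let $\ell$ be a line meeting $M_0$. Since $\ell\cap M_\delta$ has cofinality $\delta$, there is $a\in\ell$ adjacent to $M_\delta$. Put $p=\operatorname{gtp}(a/M_\delta)$ and fix $i<\delta$.

Choose $b\in\ell\cap(M_\delta\setminus M_{i+1})$ of cofinality $\delta$. By Corollary 4.3, there is an automorphism $F$ with $F(a)=b$ that fixes pointwise $M_i$ and all lines other than $\ell$. Then $N_2=F[M_\delta]$ is obtained from $M_\delta$ by cutting $\ell$ just below $b$. So $M_i\leq N_2\leq M_\delta$. The element $b$ is adjacent to $N_2$, whereas $a$ is not. Therefore $F(p)\neq p\restriction N_2$, and $p$ splits over $M_i$.

On the other hand, by Lemma 5.6(3), no $p\restriction M_j$ with $j<\delta$ splits over $M_0$. So both local character and continuity fail at $\delta$.

(4) If $M<_uN$ in $K_\mu$ with $\mu>\lambda$, then $N$ contains the whole of every line that meets $M$. So a $\mu$-limit model is a union of whole lines. Cases (1) and (2) of Lemma 5.6, whose proof does not depend on the size of the models, cover every type over it. ∎

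**Remark 5.8.** These classes also fail $(\lambda,\delta)$-symmetry, in the sense of [Leu24, Definition 5.1], for every $\delta$.

Let $M_0$ be a limit model over $N$, let $M_0<_uM$, and let $\ell$ be a line meeting $N$. On $\ell$, choose $a\in M\setminus M_0$ not adjacent to $M_0$, and $b\notin M$ not adjacent to $M$. By Lemma 5.6, $\operatorname{gtp}(a/M_0)$ does not split over $N$, and $\operatorname{gtp}(b/M)$ does not split over $M_0$.

Symmetry asks for a model $M^b\geq M_0$ in $K_\lambda$ containing $b$ such that $\operatorname{gtp}(a/M^b)$ does not split over $N$. But any such $M^b$ contains $a$. By Corollary 4.3, some automorphism of $M^b$ over $N$ moves $a$, so the type splits.

## 6. Stable classes categorical in two cardinals

Throughout this section $\lambda^{\aleph_0}=\lambda$. Thus every nonempty interval $[x,y)$ of $\mathbb L$ with $y<\infty$ has size $\lambda$.

The class $\mathbf K^G$ is not categorical in $\lambda$, since the cofinality of a model is an invariant. We remove this invariant by coding the order so that it can be read only relative to a submodel.

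We compute in $\mathbb Z/2$ and identify sets with their characteristic functions. Let $P$ be the set of finite subsets of $\lambda$. For $\xi<\lambda$ define $e_\xi:P\to\mathbb Z/2$ by
$$e_\xi(s)=1\iff\xi\notin s.$$
Let $H$ be the group generated by the $e_\xi$, so $|H|=\lambda$. A sum of finitely many $e_\xi$ vanishes at any $s$ containing the indices involved. Hence the constant function $1$ is not in $H$.

**Definition 6.1.** A *cover* $N$ consists of the following pairwise disjoint sets:

1. a set $I^N$;
2. for each pair $x\in(I^N)^2$, a set $W_x$ on which $H$ acts freely and transitively;
3. for each $s\in P$, a set $A_s$ on which the group of finite subsets of $(I^N)^2$, under symmetric difference, acts freely and transitively.

It also has a function $Q:\bigcup_xW_x\times\bigcup_sA_s\to\mathbb Z/2$ such that, for $z\in W_x$ and $m\in A_s$,
$$Q(z+h,m+u)=Q(z,m)+h(s)+u(x).\tag{6.1}$$

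We view covers as structures in a vocabulary of size $\lambda$. It has predicates for $I$, for $\bigcup_xW_x$, for each $A_s$ and for $Q$. It has function symbols for the two projections $\bigcup_xW_x\to I$, for each map $z\mapsto z+h$, and for $(m,a,b)\mapsto m+\{(a,b)\}$. On arguments of the wrong sort, a function returns its first argument. The union of a chain of covers is a cover.

For $R\subseteq I^2$, let $\mathcal M(I,R)$ be the cover with $W_x=\{x\}\times H$ and $A_s=\{s\}\times[I^2]^{<\omega}$, the obvious actions, and
$$Q\big((x,h),(s,u)\big)=h(s)+u(x)+R(x).$$

**Lemma 6.2.** *If $|I|=\lambda$, then $\mathcal M(I,R)\cong\mathcal M(I,\emptyset)$ for every $R\subseteq I^2$.*

*Proof.* Fix an injection $n:I^2\to\lambda$. For $s\in P$ let $v_s=\{x\in R:n(x)\in s\}$, which is finite. Take the identity on $I$, together with
$$(x,h)\mapsto(x,\,h+R(x)e_{n(x)}),\qquad(s,u)\mapsto(s,\,u+v_s).$$
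This is a bijection that respects the actions. It respects $Q$ because $R(x)e_{n(x)}(s)+v_s(x)=R(x)$ for all $x$ and $s$. ∎

Let $M\subseteq N$ be covers, let $x\in(I^N)^2\setminus(I^M)^2$, and let $z\in W_x$. Define $\varphi_z:P\to\mathbb Z/2$ by
$$\varphi_z(s)=Q(z,m)\quad\text{for any }m\in A_s^M.$$
By (6.1) this does not depend on $m$, since two choices differ by a subset of $(I^M)^2$. Also $\varphi_{z+h}=\varphi_z+h$. So $\{\varphi_z:z\in W_x\}$ is a coset of $H$, which we call the *label of $x$ over $M$*.

The definition immediately gives the following compatibility.

$(**)$ Let $M_0\subseteq M_1\subseteq M_2$ be covers. For a pair in $M_1$ but not in $M_0$, the label over $M_0$ is the same in $M_1$ as in $M_2$. For a pair in $M_2$ but not in $M_1$, the labels over $M_0$ and over $M_1$ are the same.

Call $N$ *good over* $M$ if every label is $H$ or $1+H$. In that case let $R^N_M$ be the set of pairs with label $1+H$. For example, if $I\subseteq J$ and $R\subseteq J^2$, then $\mathcal M(J,R)$ is good over $\mathcal M(I,R\cap I^2)$, and the resulting set of pairs is $R\setminus I^2$.

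**Lemma 6.3.** *If $N$ is good over $M=\mathcal M(I,R)$, then $N$ is isomorphic over $M$ to $\mathcal M(I^N,R\cup R^N_M)$.*

*Proof.* For $x\in I^2$ let $z_x=(x,0)$. For any other pair $x$, choose $z_x\in W_x$ such that $\varphi_{z_x}$ is constant with value $R^N_M(x)$. Let $m_s=(s,\emptyset)\in M$. Then $Q(z_x,m_s)=(R\cup R^N_M)(x)$ for all $x$ and $s$.

By (6.1), the identity on $I^N$ together with $(x,h)\mapsto z_x+h$ and $(s,u)\mapsto m_s+u$ is an isomorphism onto $N$. It fixes $M$ pointwise. ∎

**Definition 6.4.** For covers $M\subseteq N$ put $D(M,N)=I^N\setminus I^M$. Write $M\trianglelefteq N$ if $N$ is good over $M$ and:

1. for $a\in I^M$ and $b\in D(M,N)$, we have $(a,b)\in R^N_M$ and $(b,a)\notin R^N_M$;
2. $R^N_M$ restricts to a strict linear order on $D(M,N)$, isomorphic to an interval $[0,y)$ of $\mathbb L$ with $0\leq y\leq\infty$.

Let $K^*$ be the class of covers $N$ such that $M\trianglelefteq N$ for some $M\cong\mathcal M(\lambda,\emptyset)$. For $M,N\in K^*$, put $M\leq N$ if either $M=N$, or $\|M\|=\lambda$ and $M\trianglelefteq N$.

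Members of $K^*$ have size $\lambda$ or $\lambda^+$. By Lemmas 6.3 and 6.2, all those of size $\lambda$ are isomorphic to $\mathcal M(\lambda,\emptyset)$. Note also that covers $M\subseteq N$ with $I^M=I^N$ are equal.

**Proposition 6.5.** *$\mathbf K^*$ is an AEC with $\operatorname{LS}(\mathbf K^*)=\lambda$.*

*Proof.* Invariance under isomorphisms is clear.

*Transitivity.* Let $M_0<M_1<M_2$. Then $\|M_1\|=\lambda$, so $D(M_0,M_1)\cong[0,y)$ for some $y<\infty$. By $(**)$, $M_2$ is good over $M_0$, clause (1) holds, and
$$D(M_0,M_2)=D(M_0,M_1)+D(M_1,M_2)$$
as ordered sets. By Proposition 4.2(1), the second summand is isomorphic to some $[y,z)$. So the sum is isomorphic to $[0,z)$.

*Claim.**Let $M\leq N$ with $\|M\|=\lambda$, and let $M'$ be a cover with $M\subseteq M'\subseteq N$. If $D(M,M')$ is an initial segment of $D(M,N)$ without a last element, then $M\leq M'\leq N$. Conversely, if $M'\leq N$, then $D(M,M')$ is such a segment.*

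To see this, identify $D(M,N)$ with $[0,z)$. An initial segment without a last element has the form $[0,y)$. Its complement is empty or is $[y,z)$, which is isomorphic to an interval starting at $0$. So $(**)$ gives $M\trianglelefteq M'\trianglelefteq N$. If $M'\neq N$, then $y<\infty$ and $\|M'\|=\lambda$. This proves the first part.

For the converse we may assume $M'\neq N$. By clause (1) for $M'\trianglelefteq N$ and $(**)$, the set $D(M,M')$ is an initial segment of $D(M,N)$. By clause (2), its complement has a least element. By density it has no last element.

*Coherence.* Let $M_0\subseteq M_1$ with $M_0,M_1\leq N$. If $\|M_0\|=\lambda^+$, all three models are equal. Otherwise apply both parts of the Claim.

*Chains.* Let $\langle M_i:i<\alpha\rangle$ be increasing with union $M'$. If some $M_i$ has size $\lambda^+$, the chain is eventually constant. So assume that all have size $\lambda$, and fix $i$.

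By $(**)$, $M'$ is good over $M_i$ and satisfies clause (1). The order $D(M_i,M')$ is the union of the orders $D(M_i,M_j)$ for $j\geq i$, and these end-extend one another. After deleting the first point, the nonempty ones belong to $\mathbf K^G$, where $G$ is the set of all regular cardinals $\leq\lambda$. By Theorem 5.4, $D(M_i,M')$ is again isomorphic to some $[0,y)$. Thus $M'\in K^*$ and $M_i\leq M'$.

If moreover every $M_i\leq N$, then $D(M_0,M')$ is a union of initial segments of $D(M_0,N)$ without last elements. The Claim gives $M'\leq N$.

*Löwenheim–Skolem axiom.* Let $M=\mathcal M(I,\emptyset)$ with $|I|=\lambda$ and $I$ disjoint from $\mathbb L$. Define
$$R=(I\times\mathbb L)\cup\{(a,b)\in\mathbb L^2:a<b\}.$$
For $0\leq y\leq\infty$, let $N_y$ be the cover $\mathcal M(J_y,R\cap J_y^2)$, where $J_y=I\cup[0,y)$. These form a $\leq$-increasing chain with $N_0=M$. By Lemma 6.3, every extension of $M$ is isomorphic over $M$ to some $N_y$. Every subset of $N_\infty$ of size $\lambda$ is contained in some $N_y$ with $y<\infty$. This proves the axiom. ∎

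**Theorem 6.6.** *$\mathbf K^*$ is a $\lambda$-stable class. It is categorical in $\lambda$ and $\lambda^+$, and has no model in $\lambda^{++}$.*

*Proof.* Keep the notation of the last paragraph. Every model of size $\lambda$ is isomorphic to $M$, and every extension of $M$ is isomorphic over $M$ to some $N_y$. This gives $AP$, $JEP$ and $NMM$ in $\lambda$. It also shows that $N_\infty$ is the only model of size greater than $\lambda$, up to isomorphism.

It remains to count the types over $M$, all of which are realized in $N_\infty$. An automorphism of $\mathbb L$, extended by the identity on $I$, preserves $R$. It therefore induces an automorphism of $N_\infty$ over $M$.

Each element of $N_\infty$ is specified by a finite tuple from $\mathbb L$, together with finitely many parameters from $I\cup H\cup P$ and a finite pattern. By Corollary 4.3, $\operatorname{Aut}(\mathbb L)$ has at most $\lambda$ orbits on finite tuples. So $\operatorname{Aut}_M(N_\infty)$ has at most $\lambda$ orbits, and $|\operatorname{gS}(M)|\leq\lambda$. ∎

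## 7. The main theorems and applications

We first state the three main theorems and then prove them.

**Main Theorem 7.1.** *Let $\lambda$ be uncountable.*

1. *There is an AEC with Löwenheim–Skolem number $\lambda$ such that:*
   - *it has a monster model, is $\aleph_1$-tame, and is stable in every cardinal $\geq\lambda$;*
   - *every regular $\delta\leq\lambda$ other than $\aleph_1$ is a local character cardinal of $\lambda$-nonsplitting;*
   - *the $(\lambda,\delta)$-limit models, for regular $\delta\leq\lambda$, are pairwise non-isomorphic.*

   *If $\lambda^{\aleph_0}=\lambda$, the same holds with $\aleph_0$ in place of $\aleph_1$.*
2. *There is a $\lambda$-stable class that is categorical in $\lambda^+$ and has no model in $\lambda^{++}$.*

**Main Theorem 7.2.** *Let $\lambda$ be infinite, and let $S$ be a set of infinite regular cardinals $\leq\lambda$. The following are equivalent:*

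1. *$S=\operatorname{LC}_\lambda(\mathbf K)$ for some $\lambda$-stable class $\mathbf K$;*
2. *$S=\operatorname{LC}_\lambda(\mathbf K)$ for some $\lambda$-stable class $\mathbf K$ that has a monster model, is $\lambda$-tame, and is superstable in every cardinal above $\lambda$;*
3. *$\aleph_0\in S$ or $\lambda^{\aleph_0}=\lambda$.*

**Main Theorem 7.3.** *Let $\lambda$ be infinite. The following are equivalent:*

1. *$\lambda^{\aleph_0}>\lambda$;*
2. *every $\lambda$-stable class has $\aleph_0$ as a local character cardinal;*
3. *every $\lambda$-stable class has at least one local character cardinal;*
4. *every $\lambda$-stable class categorical in $\lambda$ has a model in $\lambda^{++}$;*
5. *every $\lambda$-stable class categorical in $\lambda$ and $\lambda^+$ has a model in $\lambda^{++}$.*

*Proof of Main Theorem 7.1.* Apply Theorems 5.7 and 5.4 with $G=\{\aleph_1\}$. When $\lambda^{\aleph_0}=\lambda$, we may instead take $G=\{\aleph_0\}$. ∎

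*Proof of Main Theorem 7.2.* Clearly (2) implies (1), and (1) implies (3) by Theorem 3.3.

Assume (3), and let $G$ be the set of regular cardinals $\leq\lambda$ outside $S$. If $G$ is empty, take the class of sets of size at least $\lambda$. Otherwise Assumption 5.1 holds, and $\mathbf K^G_\oplus$ witnesses (2) by Theorem 5.7. ∎

*Proof of Main Theorem 7.3.* Theorem 3.3 shows that (1) implies (2). The implications from (2) to (3) and from (4) to (5) are trivial.

Assume (3). In a class categorical in $\lambda$, every model of size $\lambda$ is a $(\lambda,\delta)$-limit for every regular $\delta\leq\lambda$. So Proposition 3.5 gives (4).

Finally, if (1) fails, then Theorem 6.6 refutes (5). ∎

**Remark 7.4.**

1. The uncountability of $\lambda$ in Main Theorem 7.1(2) is necessary. For $\lambda=\aleph_0$ every limit model is a $(\lambda,\omega)$-limit, so Theorem 3.3 and Proposition 3.5 give a model in $\aleph_2$.
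2. Vasey [Vas18, Section 4] left open whether $\lambda'(\mathbf K)=\lambda(\mathbf K)$ for tame AECs with a monster model. Here $\lambda(\mathbf K)$ is the first stability cardinal, and $\lambda'(\mathbf K)$ is the first stability cardinal at which the local character cardinals reach their eventual value. The answer is no. By Theorem 5.7, $\mathbf K^G_\oplus$ has $\lambda(\mathbf K)=\lambda$ and $\lambda'(\mathbf K)=\lambda^+$.
3. Leung [Leu24, Proposition 7.5] deduces $\mu^{+\omega}$-superstability from continuity, tameness, a monster model and stability in an interval of cardinals. By Corollary 3.4, it suffices to have a $\mu^{+\omega}$-stable class with continuity at uncountable cofinalities.
4. In [MVY], categoricity in $\lambda$ and $\lambda^+$ is transferred to all larger cardinals for $\lambda$-tame, $\lambda$-stable classes with weak amalgamation and continuity of nonsplitting. Continuity cannot be omitted there. The class $\mathbf K^*$ has $AP$ in all cardinals and is $\lambda$-tame, because its model of size $\lambda^+$ is maximal.

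Our examples have no models below $\lambda$, and the classes in Theorem 5.7 become superstable immediately above $\lambda$. They therefore say nothing about the eventual behaviour of a fixed class. We leave two questions open.

**Question 7.5.** Can the examples in Main Theorem 7.1 be found with $\operatorname{LS}(\mathbf K)<\lambda$?

**Question 7.6.** Suppose $\lambda$ is uncountable and $\lambda^{\aleph_0}>\lambda$. Must a $\lambda$-stable class that is categorical in $\lambda$ be $\lambda$-superstable?
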